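\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\Lmb}{\mathbb{L}}
\newcommand{\lbeta}{\bar{\beta}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Eig}{Eig}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title[The monodromy conjecture and space branches]{The motivic monodromy conjecture reduces to space branches with a plane semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the local motivic monodromy conjecture, for all ideals in any number of variables, is equivalent to its special case of complete intersection branches whose semigroup is that of a plane branch. To this end, we attach to every polynomial $f$ a deformation $Y_f$ of a space monomial curve with constant semigroup and constant tangent cone. From the jet schemes of $Y_f$, we show that every pole of the zeta function of $f$ reappears for $Y_f$, while the Verdier monodromy of $Y_f$ is controlled by the monodromy of $f$. It also follows that an equisingular deformation of a monomial curve in $\co^4$ can have arbitrarily many poles.
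\end{abstract}

\maketitle

\section*{Introduction}

The \emph{motivic Igusa zeta function} of Denef and Loeser~\cite{DL1} records the classes of the jet schemes of a hypersurface, or more generally of the scheme defined by an ideal, in the Grothendieck ring of varieties. It is a rational function of a variable $T$, and each of its poles is a root of unity times a rational power $\Lmb^{\alpha}$ of the class of the affine line. We call these numbers $\alpha$ the \emph{polar exponents}. According to the \emph{monodromy conjecture}, $e^{2\pi i\alpha}$ should always be an eigenvalue of monodromy: of the Milnor monodromy for a polynomial, and of the Verdier monodromy for an ideal. We refer to~\cite{V2} for a survey. \\

The conjecture is a theorem in two variables~\cite{L,VV}. In arbitrary dimension, it has been studied successfully for particular classes, such as monomial ideals~\cite{HMY}, non-degenerate polynomials with a simplicial Newton polyhedron~\cite{LPS} and hyperplane arrangements~\cite{DY}. It is also known for particular poles, such as those of the two highest orders~\cite{E} and those computed on the log canonical model~\cite{BSZ}. Musta\c{t}\u{a}~\cite{Mu} showed how to pass from polynomials to ideals. The general case is open. \\

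One more class comes from Teissier's degeneration of a branch to a toric curve~\cite{T}. Let $\Gamma$ be the semigroup of a plane branch, with minimal generators $\lbeta_0,\ldots,\lbeta_g$, and let $Y\subset\co^{g+1}$ be the monomial curve $t\mapsto(t^{\lbeta_0},\ldots,t^{\lbeta_g})$. Every branch with semigroup $\Gamma$, plane or not, is a fiber of a deformation of $Y$ with constant semigroup. Mourtada, Veys and Vos~\cite{MVV} computed the motivic zeta function of $Y$ from its jet schemes. They found $g+1$ poles, exactly as many as for the plane fibers. Mart\'in-Morales, Veys and Vos~\cite{MMVV} then proved the monodromy conjecture for $Y$. So the conjecture holds for the most special and for the most general member of this equisingularity class. One would like to know whether it holds for the members in between, and whether equisingularity is the reason for the agreement between the two ends. \\

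We show that the members in between carry the whole conjecture. Given any polynomial $f(z_1,\ldots,z_n)$ vanishing at the origin, we consider the curve germ $Y_f\subset\co^{n+2}$ with equations
\begin{equation}\label{Equations}
\left\{
\begin{array}{lcll}
F_1&:=&x_1^{p}-x_0^{q}+f(z_1,\ldots,z_n)^M&=0\\
F_2&:=&z_1^{N}-x_0^{b_1}&=0\\
F_3&:=&z_2^{N}-x_0^{b_2}z_1&=0\\
&\vdots&&\\
F_{n+1}&:=&z_n^{N}-x_0^{b_n}z_{n-1}&=0.
\end{array}
\right.
\end{equation}
Without the term $f^M$, these are the equations of a monomial curve $Y$ as above.

\begin{main}
For every non-zero $f\in\co[z_1,\ldots,z_n]$ with $f(0)=0$, one can choose the exponents in~\eqref{Equations} and an integer $\kappa\geq1$ with the following properties.
\begin{enumerate}
\item The germ $Y_f$ is a complete intersection branch. It has the same plane semigroup and the same tangent cone as $Y$.
\item There is an injection $\alpha\mapsto\alpha'$ from the polar exponents of $f$ to those of $Y_f$, which does not decrease the order and satisfies $\kappa\alpha'\equiv\alpha \bmod \z$.
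\item If $\Lambda$ is a monodromy eigenvalue of $Y_f$, then $\Lambda^{\kappa}$ is a monodromy eigenvalue of $f$.
\end{enumerate}
In particular, the monodromy conjecture for $Y_f$ implies the monodromy conjecture for $f$.
\end{main}

No assumption is made on the singularities of $f$; they may be non-isolated, and $f$ may be non-reduced. Consequently, the conjecture for all ideals is equivalent to the conjecture for branches with a plane semigroup. It is also equivalent to the assertion that its validity is invariant under equisingular deformations of space curves, see Corollary~\ref{CorEquiv}. In addition, the equality of the numbers of poles found in~\cite{MVV} is not a consequence of equisingularity, see Corollary~\ref{CorPoles}. We stress that we do not prove the conjecture itself. Our results concern the local motivic and Hodge zeta functions and the eigenvalue form of the conjecture; we make no claim about its topological or Bernstein--Sato versions. \\

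Several ingredients are adapted from earlier work. Cutting down a singular locus with a high power of a coordinate, and following the effect on the monodromy, goes back to Iomdin~\cite{I} and Siersma~\cite{S}; it was carried out on arc spaces by Guibert, Loeser and Merle~\cite{GLM}. Zeta functions of suspensions and of L\^e--Yomdin singularities are computed in~\cite{AGGL}. We use an elementary case of the motivic Thom--Sebastiani theorem~\cite{DL3}, and the expression of Lefschetz numbers in terms of jets from~\cite{DL4}. Our task is to produce a branch without losing a pole and without creating the eigenvalue that the pole predicts. The power $f^M$ and the congruences that we impose on the exponents serve this purpose. \\

The plan of the article is the following. The curves $Y_f$ are constructed in Section~\ref{Curves}, and Section~\ref{Prelim} collects what we need on zeta functions and monodromy. In Section~\ref{Jets}, we split off the part of the jet schemes of $Y_f$ that does not depend on $f$. We locate the poles in Section~\ref{Poles}. Section~\ref{Monodromy} contains the bound on the eigenvalues and the consequences of the Main Theorem.

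\section{Deformations of space monomial curves with plane semigroups}\label{Curves}

Throughout, $f\in\co[z_1,\ldots,z_n]$ is a non-zero polynomial with $f(0)=0$, and $g:=n+1$. We put $z_0:=1$, so that $F_{i+1}=z_i^N-x_0^{b_i}z_{i-1}$ for $i=1,\ldots,n$. Let $Q\geq2$ be an integer, to be fixed in Section~\ref{Poles}. We always assume that the exponents in~\eqref{Equations} satisfy:
\begin{enumerate}
\item $p,q,N$ are primes congruent to $1$ modulo $Q$, the integer $M$ is a power of $Q$, and $p<q<M<N$;
\item $b_1\equiv1$ and $b_2\equiv\cdots\equiv b_n\equiv0$ modulo $QN$;
\item $b_1>qN$, and $b_{i+1}>2Nb_i$ for $i=1,\ldots,n-1$.
\end{enumerate}
By Dirichlet's theorem such exponents exist, with $N$ as large as we like once $p,q,M$ are chosen. Put $r_0:=0$, and for $i=1,\ldots,n$,
\[C_i:=b_1+b_2N+\cdots+b_iN^{i-1},\qquad r_i:=\frac{C_i}{N^i}.\]
Then $C_i\equiv1 \bmod QN$ and $Nr_i=b_i+r_{i-1}$. By induction, $b_i\leq Nr_i<2b_i$, and therefore
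\begin{equation}\label{Growth}
q<r_1,\qquad Nr_i<r_{i+1},\qquad Nr_i<b_{i+1}\qquad(1\leq i<n).
\end{equation}
The integer in the Main Theorem will be
\begin{equation}\label{Kappa}
\kappa:=pqMNC_1\cdots C_n,\qquad\text{which satisfies}\quad \frac{\kappa}{M}\equiv1 \bmod Q.
\end{equation}
Finally, let $\Gamma$ be the semigroup generated by
\[\lbeta_0:=pN^n,\qquad\lbeta_1:=qN^n,\qquad\lbeta_{i+1}:=r_i\lbeta_0=pC_iN^{n-i},\quad i=1,\ldots,n.\]

\begin{prop}\label{PropBranch}
The semigroup $\Gamma$ is the semigroup of a plane branch, and its monomial curve $Y$ is defined by~\eqref{Equations} with $f$ replaced by $0$. The germ $Y_f$ is a reduced and irreducible complete intersection curve with semigroup $\Gamma$. Both germs have the tangent cone $\{x_1^p=z_1^N=\cdots=z_n^N=0\}$.
\end{prop}

\begin{proof}
For $i\geq1$, we have $e_i:=\gcd(\lbeta_0,\ldots,\lbeta_i)=N^{n+1-i}$. Hence $e_g=1$, and the quotients $n_i:=e_{i-1}/e_i$, where $e_0:=\lbeta_0$, are $n_1=p$ and $n_2=\cdots=n_g=N$. By~\eqref{Growth}, $n_i\lbeta_i<\lbeta_{i+1}$ for $i=1,\ldots,g-1$. These conditions characterize the semigroups of plane branches, and the monomial curve is cut out by binomials expressing each $n_i\lbeta_i$ in the earlier generators~\cite{T}. In our case, these are the binomials in~\eqref{Equations}.

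Give $x_0,x_1,z_1,\ldots,z_n$ the weights $\lbeta_0,\ldots,\lbeta_g$. Every monomial of $f^M$ has weight at least $\lbeta_2>p\lbeta_1$. So the initial forms of $F_1,\ldots,F_g$ are the equations of $Y$, which form a regular sequence. The graded ring of the analytic local ring of $Y_f$ is therefore the domain $\co[\Gamma]$. It follows that this local ring is a one-dimensional domain, and that its weight filtration is a valuation with semigroup $\Gamma$. For the ordinary degree, the initial forms are $x_1^p,z_1^N,\ldots,z_n^N$, again a regular sequence. This gives the tangent cone.
\end{proof}

\begin{rem}\label{RemFamily}
The curves $Y_{uf}$ for $u\in\co$ form a flat family with constant semigroup and tangent cone, joining $Y$ to $Y_f$. If we add $vz_i$ to $F_i$ for $i=1,\ldots,n$, the semigroup still does not change, and for $v\neq0$ the variables $z_i$ can be eliminated. Thus $Y_f$ deforms further to a plane branch.
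\end{rem}

\section{Motivic Igusa zeta function and Verdier monodromy}\label{Prelim}

All arcs and jets in an affine space $\co^e$ will be centered at the origin, and $\ord$ denotes the order in $t$. Let $\mathcal M_{\co}$ be the Grothendieck ring of complex varieties with $\Lmb$ inverted. A \emph{cylinder} is the set of arcs whose $m$-jet lies in a given constructible set $A$. Its measure is $\mu:=[A]\Lmb^{-e(m+1)}\in\mathcal M_{\co}$, and its Euler characteristic is $\chi(A)$; neither depends on $m$. \\

Let $\fa\neq0$ be an ideal generated by a tuple $G=(G_1,\ldots,G_r)$ of polynomials vanishing at the origin. For $\xi\in\co^r$, we put
\[\X_m(G,\xi):=\{\gamma\text{ an $m$-jet}\mid G(\gamma)\equiv\xi t^m \bmod t^{m+1}\}.\]
For $\xi=0$, this is the fiber over the origin of the $m$th jet scheme of $\fa$. For $m\geq1$, let
\[V_G(m):=\mu\{\ord\fa\geq m\}=[\X_{m-1}(G,0)]\Lmb^{-em}.\]
The \emph{local motivic Igusa zeta function} is
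\[Z_{\fa}(T):=\sum_{m\geq1}\big(V_G(m)-V_G(m+1)\big)T^m.\]

We recall the change of variables formula, see~\cite[Lemma 3.4]{DL2} and~\cite{DL4}. Let $h:W\to\co^e$ be a principalization of $\fa$ that is an isomorphism outside the zero set of $\fa$. Let $E_i$ be the components of the divisor of $\fa\mathcal O_W$, and $\nu_i-1$ their multiplicities in the Jacobian of $h$. For a set of indices $I$, let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. Let $U_I$ be the $(\co^*)^I$-bundle over $E_I^\circ\cap h^{-1}(0)$ formed by the punctured normal bundles of these $E_i$. An arc whose lift is centered on $E_I^\circ$, with contact orders $v=(v_i)\in\z_{>0}^I$, has a \emph{leading term} in $U_I$. For $S\subset U_I$ constructible, the arcs with contact orders $v$ and leading term in $S$ form a cylinder of measure
\begin{equation}\label{Change}
[S]\,\Lmb^{-e-\sum_{i\in I}\nu_iv_i},
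\end{equation}
and hence of Euler characteristic $\chi(S)$. As this formula comes from piecewise trivial fibrations with affine fibers, it is compatible with fiber products over $U_I$. If a function pulls back to a unit times a monomial in local equations of the $E_i$, then its leading coefficient is a non-zero constant times the same monomial on each fiber of $U_I$. \\

Since $\mathcal M_{\co}$ is not a domain, we extend scalars before speaking of poles. Let $K$ be an algebraic closure of $\q(\Lmb)$, with a compatible choice of powers $\Lmb^\alpha$ for $\alpha\in\q$, and let
\[\R:=\mathcal M_{\co}\otimes_{\z[\Lmb,\Lmb^{-1}]}K.\]
By~\eqref{Change}, $Z_{\fa}(T)$ is a rational function over $K$ with values in a finite-dimensional subspace of $\R$, and its poles have the form $\zeta\Lmb^\alpha$ with $\zeta$ a root of unity and $\alpha\in\q_{>0}$. We call $\alpha$ a \emph{polar exponent} if such a pole occurs, and we call the largest order of these poles its \emph{order}. Equivalently, for large $m$ there is a finite expansion
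\begin{equation}\label{Expansion}
V_G(m)=\sum_{\alpha}P_\alpha(m)\Lmb^{-\alpha m}
\end{equation}
with quasi-polynomials $P_\alpha$, and $\alpha>0$ is a polar exponent of order $\deg P_\alpha+1$ if and only if $P_\alpha\neq0$. Such expansions are unique, also after restriction to an arithmetic progression. \\

The \emph{Verdier specialization}~\cite{Ve2} is the nearby cycle complex of the constant sheaf for the deformation to the normal cone of $\fa$. Up to a shift, it is a perverse sheaf on the normal cone, and it carries a monodromy automorphism. The generators $G$ embed the normal cone in $\co^e\times\co^r$. We write $\Eig(\fa)$ for the set consisting of $1$ and of the eigenvalues of the monodromy on the stalks at points $(x,\xi)$ with $\xi\neq0$ and $x$ arbitrarily close to the origin. For a principal ideal, these are the eigenvalues of the Milnor monodromy at the origin and at nearby points. The \emph{monodromy conjecture} for $\fa$ is the statement
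\[\alpha\text{ is a polar exponent of }\fa\quad\Longrightarrow\quad e^{2\pi i\alpha}\in\Eig(\fa).\]
The following lemma is the version for ideals of the main formula of~\cite{DL4}.

\begin{lem}\label{LemLefschetz}
Let $(0,\xi)$ with $\xi\neq0$ be a point of the normal cone. For $m\geq1$, the Lefschetz number of the $m$th power of the monodromy at $(0,\xi)$ is $\chi(\X_m(G,\xi))$.
\end{lem}

\begin{proof}
Let $d_i$ be the order of $\fa$ along $E_i$, and let $P\subset W$ be the fiber over the point $(0,[\xi])$ of the blow-up of $\fa$. By the A'Campo formula of Van Proeyen and Veys~\cite[Theorem 3.2]{VV}, the Lefschetz number is $\sum_{d_i\mid m}d_i\chi(E_i^\circ\cap P)$. On the other hand, choose $l$ with $\xi_l\neq0$. An arc satisfies $G\equiv\xi t^m$ if and only if its lift is centered on $P$ and $G_l\equiv\xi_lt^m$ modulo $t^{m+1}$. This means that $\sum d_iv_i=m$, and that the leading term satisfies one monomial equation with exponents $d_i$. In a fiber of $U_I$, the solutions have Euler characteristic $0$ if $|I|\geq2$, and consist of $d_i$ points if $I=\{i\}$. Now apply~\eqref{Change}.
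\end{proof}

\section{Jet schemes of the deformed curve}\label{Jets}

We compare the tuple $F=(F_1,\ldots,F_g)$ defining $Y_f$ with the simpler tuple
\[F':=(x_1^p-x_0^q+f^M,\,z_1^N,\ldots,z_n^N).\]
The next proposition says that their difference is invisible both for the small polar exponents and for the non-trivial eigenvalues of the $\kappa$th power of the monodromy.

\begin{prop}\label{PropCompare}
\begin{enumerate}
\item For $m\geq1$, the difference $V_F(m)-V_{F'}(m)$ is a Laurent polynomial in $\Lmb$ of degree at most $-m/2$.
\item For $\xi\in\co^g$, the integer $\chi(\X_{\kappa j}(F,\xi))-\chi(\X_{\kappa j}(F',\xi))$ is independent of $j\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $m$ and $\xi$, and stratify the $m$-jets by $d:=\ord x_0$. If $b_1d>m$, then $F$ and $F'$ agree modulo $t^{m+1}$. So we only need to consider the strata $D_d\subset\X_m(F,\xi)$ and $D'_d\subset\X_m(F',\xi)$ with $b_1d\leq m$. For these,
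\begin{equation}\label{Deep}
qd<\frac{b_1d}{N}\leq\frac mN<\frac m2.
\end{equation}

On both strata, the last $n$ equations give $N\ord z_i\geq b_1d$ for all $i$. Hence $\ord f^M>qd$, and the first equation reads
\[x_1^p\equiv x_0^q(1+\varepsilon)\bmod t^{m+1},\qquad\varepsilon:=\frac{\xi_1t^m-f(z)^M}{x_0^q}\in t\co[[t]].\]
Here we represent jets by polynomials of degree at most $m$, so that the coefficients of $\varepsilon$ are regular functions of $x_0$ and $z$. Dividing $x_1$ by the unit $(1+\varepsilon)^{1/p}$ is an automorphism that does not affect the other equations. Up to isomorphism, we may thus assume that the first equation is $x_1^p\equiv x_0^q$. In particular, the strata do not depend on $f$.

We describe $D_d$ as in~\cite[Section 3]{MVV}. Let $l\in\{0,\ldots,n\}$ be the number of indices $i\geq1$ with $Nr_id<m$. The first $l+1$ equations successively force
\[\ord x_1=\frac{qd}{p},\qquad\ord z_i=r_id,\quad i=1,\ldots,l.\]
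If one of these numbers is not an integer, then $D_d$ is empty. Otherwise, the leading coefficients of $x_0,x_1,z_1,\ldots,z_l$ lie on the punctured monomial curve $Y_l^*\cong\co^*$ defined by the first $l+1$ binomials. Each of the remaining conditions from these equations determines one further coefficient as a regular function of earlier ones. So their solution set is the product of $Y_l^*$ and an affine space.

If $l<n$, the monomial $x_0^{b_{l+1}}z_l$ has order $Nr_{l+1}d\geq m$. For $i>l+1$, the monomial $x_0^{b_i}z_{i-1}$ has order greater than $m$ by~\eqref{Growth}. The remaining equations are therefore
\begin{equation}\label{Rest}
z_i^N\equiv\eta_it^m\bmod t^{m+1},\qquad i=l+1,\ldots,n,
\end{equation}
where $\eta_i=\xi_{i+1}$, with one exception: if $Nr_{l+1}d=m$, then the leading coefficient of $x_0^{b_{l+1}}z_l$ is added to $\eta_{l+1}$. In that case, we call $d$ \emph{exceptional}. The stratum $D'_d$ has the same description, with $l=0$ and without exception.

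For $\xi=0$, it follows that every non-empty stratum is the product of $\co^*$ and an affine space; in the exceptional case, the first factor is $Y^*_{l+1}$. Given $x_0$, the first equation determines $x_1$ modulo $t^{m+1-qd}$ up to finitely many choices. By~\eqref{Deep}, the codimension of the stratum in $\co^{(g+1)(m+1)}$ is greater than $(m+1)/2$. This proves (1).

For arbitrary $\xi$, the strata $D'_d$ and the non-exceptional $D_d$ have a factor $\co^*$, and thus Euler characteristic $0$. Now let $m=\kappa j$. The exceptional values are $d=mN^l/C_{l+1}$ for $l=0,\ldots,n-1$. By~\eqref{Kappa}, such a $d$ is a multiple of $pN^{l+1}$, so all the orders above are integers. Moreover,~\eqref{Rest} says that $z_i\equiv\zeta_it^{m/N}$ modulo $t^{m/N+1}$, with $\zeta_i^N=\eta_i$. Hence $D_d$ is the product of an affine space and the subvariety of $Y_l^*\times\co^{n-l}$ given by $\zeta_i^N=\eta_i$. This subvariety does not depend on $j$, which proves (2).
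\end{proof}

\section{Poles of the motivic zeta function of the deformed curve}\label{Poles}

From now on, $h:W\to\co^n$ is a principalization of $f\cdot(z_1,\ldots,z_n)$. We denote by $d_i\geq1$ and $a_i\geq0$ the orders along $E_i$ of $f$ and of the ideal $(z_1,\ldots,z_n)$, respectively. We write $\ord z:=\min_i\ord z_i$, and
\[A(k,w):=\mu\{\ord f\geq k,\ \ord z\geq w\},\qquad k\geq0,\ w\geq1.\]
Note that $A(k,1)=V_f(k)$ for $k\geq1$.

\begin{lem}\label{LemTwoVar}
There are positive integers $Q$ and $R$ and a finite set $\Sigma\subset\frac1Q\z^2$ such that
\[A(k,w)=\sum_{(\alpha,\gamma)\in\Sigma}P_{\alpha,\gamma}(k,w)\,\Lmb^{-\alpha k-\gamma w}\qquad\text{for all }w\geq1\text{ and }k\geq Rw,\]
where each $P_{\alpha,\gamma}$ is given by a polynomial with coefficients in $\R$ on every class of $(k,w)$ modulo $Q$.
\end{lem}

\begin{proof}
By~\eqref{Change}, the generating series of the measures $\mu\{\ord f=k,\ \ord z=w\}$ is
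\[Z(T,U)=\Lmb^{-n}\sum_I[E_I^\circ\cap h^{-1}(0)]\prod_{i\in I}\frac{(\Lmb-1)\Lmb^{-\nu_i}T^{d_i}U^{a_i}}{1-\Lmb^{-\nu_i}T^{d_i}U^{a_i}}.\]
Since $A(0,w)=\Lmb^{-nw}$, we obtain
\[\sum_{k\geq0,\,w\geq1}A(k,w)T^kU^w=\frac{1}{1-T}\left(\frac{\Lmb^{-n}U}{1-\Lmb^{-n}U}-\frac{TU}{1-U}\big(Z(T,1)-Z(T,U)\big)\right).\]
We write this as $H(T,U)/(D(T)B(T,U))$, where
\[D:=(1-T)\prod_i(1-\Lmb^{-\nu_i}T^{d_i}),\qquad B:=(1-U)(1-\Lmb^{-n}U)\prod_{a_i>0}(1-\Lmb^{-\nu_i}T^{d_i}U^{a_i}),\]
and $H$ is a polynomial with $\deg_UH\leq\deg_UB$. As $B(T,0)=1$, we can expand $H/B=\sum_{w}H_w(T)U^w$ with polynomials $H_w$, and there is an $R$ with $\deg H_w<Rw$ for all $w\geq1$. For $k\geq Rw$, the residue theorem gives
\[A(k,w)=-\sum_{D(\tau)=0}\operatorname{Res}_{T=\tau}\frac{H_w(T)}{D(T)T^{k+1}}.\]
This is a sum of terms $\tau^{-k}H_w^{(j)}(\tau)$ multiplied by polynomials in $k$ that do not depend on $w$. The series $\sum_wH_w^{(j)}(\tau)U^w$ is a rational function with denominator $B(\tau,U)^{j+1}$. Its degree is at most $0$, because $\tau\neq0$ implies $\deg B(\tau,U)=\deg_UB$. Hence, for every $w\geq1$, the element $H_w^{(j)}(\tau)$ is a sum of polynomials in $w$ times $\upsilon^{-w}$, with $B(\tau,\upsilon)=0$. All $\tau$ and $\upsilon$ are roots of unity times rational powers of $\Lmb$. It suffices to choose $Q$ such that all $\tau^Q$ and $\upsilon^Q$ are integral powers of $\Lmb$.
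\end{proof}

We may replace $Q$ and $R$ by multiples. We fix them once and for all in such a way that
\begin{enumerate}
\item $Q$ is divisible by $a_id_j$ for all $i,j$ with $a_i>0$;
\item $Q\geq8$, and $Q\geq8\alpha$ for all $(\alpha,\gamma)\in\Sigma$;
\item $R\geq d_i/a_i$ for all $i$ with $a_i>0$.
\end{enumerate}
We then choose $p,q,M$ as in Section~\ref{Curves}, and only consider $N>RM$.

\begin{theo}\label{ThmPoles}
For $N$ large enough, the following holds. For every polar exponent $\alpha$ of $f$, there is a $\gamma\in\frac1Q\z$ such that
\[\alpha':=\frac1p+\frac1q+\frac{\alpha}{M}+\frac{\gamma}{N}\]
is a polar exponent of $Y_f$, of order at least the order of $\alpha$. The map $\alpha\mapsto\alpha'$ is injective, and $\kappa\alpha'\equiv\alpha\bmod\z$.
\end{theo}

The proof needs a lemma of Thom--Sebastiani type, compare~\cite{DL3}. For a sequence $V(m)$ in $\R$, we put
\[\partial V(m):=\frac{\Lmb V(m)-V(m-1)}{\Lmb-1}.\]
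Thus $\partial V(m)=V(m)$ whenever $V(m-1)=V(m)$.

\begin{lem}\label{LemTS}
Let $G(x)$ be weighted homogeneous of degree $e\geq1$ for positive integral weights. Let $H(z)$ be a polynomial in other variables with $H(0)=0$, whose multiplicities on some principalization of $H\cdot(z)$ are all prime to $e$. Fix $w\geq1$ and put
\[V_H(m,w):=\mu\{\ord H\geq m,\ \ord z\geq w\},\]
\[V_{G+H}(m,w):=\mu\{\ord(G+H)\geq m,\ \ord z\geq w\}.\]
Then $\partial V_{G+H}(m,w)=\partial V_G(m)\cdot\partial V_H(m,w)$ for $m\geq2$.
\end{lem}

\begin{proof}
For $r\geq1$, let $s_r:=\mu\{\ord G=r\}$ and $s'_r:=\mu\{\ord H=r,\ \ord z\geq w\}$. In the product of these two cylinders, let $O_r$ be the set where the leading coefficients of $G$ and $H$ are opposite. We claim that $(\Lmb-1)\mu(O_r)=s_rs'_r$. By~\eqref{Change}, we may replace the second cylinder by the bundles $U_I$. Each of them has a $\co^*$-action for which the leading coefficient of $H$ has a weight prime to $e$. On the jets in $x$, there is a $\co^*$-action for which the leading coefficient of $G$ has weight $e$. A suitable combination of both actions gives weight $1$ to the quotient of the two leading coefficients. This quotient is therefore a trivial fibration over $\co^*$, and the claim follows.

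Let $r<m$, and consider jets of a high order. If $G(x)$ has order $r$ and leading coefficient $c$, there is a unique polynomial $u\in1+t\co[t]$ of degree less than $m-r$ with $G(x)\equiv c(tu)^r$ modulo $t^m$. Reparametrizing $x$ by the inverse of $t\mapsto tu$ identifies $O_r$ with the product of $\{u=1\}$ and the space $\co^{m-r-1}$ of all $u$. The condition $\ord(G+H)\geq m$ prescribes $u$ as a regular function of $z$. So it defines a subset of $O_r$ of measure $\Lmb^{r+1-m}\mu(O_r)$, and we find
\[V_{G+H}(m,w)=V_G(m)V_H(m,w)+\sum_{r=1}^{m-1}\frac{\Lmb^{r+1-m}}{\Lmb-1}s_rs'_r.\]
Now use $V_G(m-1)=V_G(m)+s_{m-1}$ and the analogous identity for $H$ to get
\[\partial V_{G+H}(m,w)=\Big(V_G(m)-\frac{s_{m-1}}{\Lmb-1}\Big)\Big(V_H(m,w)-\frac{s'_{m-1}}{\Lmb-1}\Big),\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPoles}]
Consider $m\geq1$ with $m\equiv0\bmod pqM$ and $m\equiv-1\bmod N$, and put $w:=(m+1)/N$. Each of the conditions $N\ord z\geq m$ and $N\ord z\geq m-1$ is equivalent to $\ord z\geq w$. Hence $\partial V_{F'}(m)=\partial V_{G+H}(m,w)$ for $G=x_1^p-x_0^q$ and $H=f^M$. The multiplicities $Md_i$ of $H$ are prime to $pq$, so Lemma~\ref{LemTS} applies to this sum. It applies once more to the two terms of $G$, with $w=1$. Since $p$, $q$ and $M$ divide $m$, the operator $\partial$ leaves each of the three resulting factors unchanged. We obtain
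\begin{equation}\label{Key}
\partial V_{F'}(m)=\Lmb^{-\frac mp-\frac mq}\,A\Big(\frac mM,\frac{m+1}{N}\Big).
\end{equation}
Because $N>RM$, Lemma~\ref{LemTwoVar} applies to the right-hand side for large $m$.

We take $N$ so large that the following conditions hold.
\begin{enumerate}
\item The numbers $\frac\alpha M+\frac\gamma N$ for $(\alpha,\gamma)\in\Sigma$ are pairwise distinct, and $\frac{|\gamma|}{N}<\frac1q$.
\item For each of the finitely many non-zero polynomials occurring in Lemma~\ref{LemTwoVar}, the homogeneous part of top degree does not vanish at $(\frac1M,\frac1N)$.
\end{enumerate}
Let $\alpha$ be a polar exponent of $f$ of order $o$. Put $w=1$ in Lemma~\ref{LemTwoVar} and compare with~\eqref{Expansion}. We see that there are $\gamma$ and $k_0$ such that $P_{\alpha,\gamma}$ is non-zero, of degree at least $o-1$, on the class of $(k_0,1)$ modulo $Q$. By the Chinese remainder theorem, the congruences
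\[m\equiv Mk_0\bmod MQ,\qquad m\equiv0\bmod pq,\qquad m\equiv-1\bmod N\]
define an arithmetic progression. Along it, $(\frac mM,\frac{m+1}N)\equiv(k_0,1)\bmod Q$. By~\eqref{Key} and the conditions on $N$, the coefficient of $\Lmb^{-\alpha'm}$ in $\partial V_{F'}(m)$ along this progression is a non-zero polynomial of degree at least $o-1$. The operator $\partial$ neither creates exponents nor raises degrees in~\eqref{Expansion}. So $\alpha'$ is a polar exponent of $F'$ of order at least $o$.

Our choices give $0<\alpha'<\frac12$. By Proposition~\ref{PropCompare}(1), the expansion of $V_F(m)-V_{F'}(m)$ has coefficients in $K$ and only involves exponents at least $\frac12$. Indeed, along a suitable arithmetic progression, the term with the smallest exponent determines the degree in $\Lmb$ for large $m$. Hence $\alpha'$ has the same order for $F$ as for $F'$. The injectivity follows from the first condition on $N$. Finally, $Q\alpha$ and $Q\gamma$ are integers, and $Q$ divides $\kappa/N$, so~\eqref{Kappa} yields $\kappa\alpha'\equiv\frac{\kappa}{M}\alpha\equiv\alpha\bmod\z$.
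\end{proof}

\section{Monodromy eigenvalues of the deformed curve}\label{Monodromy}

It remains to show that the construction does not create unwanted eigenvalues.

\begin{theo}\label{ThmEig}
If $\Lambda\in\Eig(Y_f)$, then $\Lambda^\kappa\in\Eig(f)$.
\end{theo}

We first study $f$ on the cylinders
\[B_\zeta(w):=\{z\equiv\zeta t^w\bmod t^{w+1}\},\qquad\zeta\in\co^n,\]
each of which has Euler characteristic $1$.

\begin{lem}\label{LemBall}
Fix $\zeta\in\co^n$, and let $w$ run through the positive multiples of $Q$.
\begin{enumerate}
\item The Euler characteristic of $B_\zeta(w)\cap\{\ord f=k\}$ vanishes unless $k=wd_i/a_i$ for some $i$ with $a_i>0$. Its sum over all $k$ is independent of $w$.
\item There are integers $c_\lambda$, indexed by the $\lambda\in\Eig(f)$ with $\lambda^Q=1$, such that for all $w$, all $k>Rw$ and all $\eta\in\co^*$,
\[\chi\big(B_\zeta(w)\cap\{f\equiv\eta t^k\bmod t^{k+1}\}\big)=\sum_\lambda c_\lambda\lambda^k.\]
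\end{enumerate}
\end{lem}

\begin{proof}
For a root of unity $\lambda$, consider the constructible function
\[\chi_\lambda(x):=\sum_{j:\ \lambda^{d_j}=1}\chi(E_j^\circ\cap h^{-1}(x)),\qquad x\in\co^n.\]
By A'Campo's formula~\cite{A}, for $f(x)=0$ this is the alternating sum of the multiplicities of $\lambda$ in the cohomology of the Milnor fiber at $x$. So $\chi_\lambda$ vanishes near the origin if $\lambda\notin\Eig(f)$. We will also use that $\sum_{\lambda^d=1}\lambda^k$ equals $d$ if $d$ divides $k$, and $0$ otherwise. \\

\textbf{The case $\zeta=0$.} Here $B_0(w)=\{\ord z>w\}$ imposes no condition on leading terms, so all Euler characteristics in (1) vanish by~\eqref{Change}. In (2), there is one monomial equation, and only the sets $I=\{j\}$ contribute. They do so when $d_j$ divides $k$ and $a_jk/d_j>w$. As $k>Rw$, the inequality is equivalent to $a_j>0$. The stratum $E_j^\circ$ lies in $h^{-1}(0)$ if $a_j>0$, and is disjoint from it otherwise. The result is therefore $\sum_\lambda\chi_\lambda(0)\lambda^k$. \\

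\textbf{The case $\zeta\neq0$.} Let $\beta$ be the morphism from $W$ to the blow-up of the origin in $\co^n$, and let $P:=\beta^{-1}([\zeta])$. Choose $l$ with $\zeta_l\neq0$. Then $u:=z_l$ is a local equation of the exceptional divisor at $[\zeta]$. An arc lies in $B_\zeta(w)$ if and only if its lift is centered on $P$ and $u\equiv\zeta_lt^w$ modulo $t^{w+1}$. This means that $\sum a_iv_i=w$, and that the leading term satisfies one monomial equation with exponents $a_i$. In (1), only the sets $I=\{i\}$ with $a_i>0$ contribute. Such a set contributes $a_i\chi(E_i^\circ\cap P)$ at $k=wd_i/a_i$, which proves (1).

In (2), we have the additional condition $\sum d_iv_i=k$ and a second monomial equation, with exponents $d_i$. Since $k>Rw$, the set $I$ must contain an index $j$ with $a_j=0$, besides an index $i$ with $a_i>0$. If $|I|\geq3$, the solutions in a fiber of $U_I$ form a coset of a subgroup of positive dimension, with Euler characteristic $0$. If $I=\{i,j\}$, there are $a_id_j$ solutions, and the contact orders are
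\[v_i=\frac w{a_i},\qquad v_j=\frac{k-wd_i/a_i}{d_j}>0.\]
As $a_id_j$ divides $w$, they are integers if and only if $d_j$ divides $k$. We obtain $\sum_\lambda c_\lambda\lambda^k$ with
\[c_\lambda=\sum_{j:\ a_j=0,\ \lambda^{d_j}=1}\ \ \sum_{i:\ a_i>0}a_i\,\chi(E^\circ_{\{i,j\}}\cap P).\]

We still have to see that $c_\lambda=0$ for $\lambda\notin\Eig(f)$. Let $\varphi$ be the sum of the characteristic functions of the $E_j^\circ$ with $a_j=0$ and $\lambda^{d_j}=1$. Let $\Psi$ be the nearby cycle operator of $u$ on constructible functions: it integrates a function over the local Milnor fibers of $u$ with respect to the Euler characteristic. It commutes with proper direct images~\cite{Ve1}. At a point of $E_I^\circ\cap P$ with $j\in I$, the Milnor fiber of $u$ on $E_j^\circ$ has the homotopy type of $\{\prod y_i^{a_i}=1\}\subset(\co^*)^{I\setminus\{j\}}$. Its Euler characteristic is $a_i$ if $I=\{i,j\}$, and $0$ otherwise. Consequently,
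\[c_\lambda=(\beta_*\Psi\varphi)([\zeta])=(\Psi\beta_*\varphi)([\zeta]).\]
The last value only depends on $\beta_*\varphi$ at nearby points off the exceptional divisor. There, $\beta_*\varphi$ equals $\chi_\lambda$, which vanishes if $\lambda\notin\Eig(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEig}]
Let $\mathcal E$ be the space spanned by the sequences $(\lambda^j)_{j\geq1}$ with $\lambda\in\Eig(f)$; it contains the constant sequences. We claim that for every $\xi\in\co^g$, the sequence $j\mapsto\chi(\X_{\kappa j}(F,\xi))$ lies in $\mathcal E$. By Proposition~\ref{PropCompare}(2), it is enough to prove this for $F'$.

Put $m:=\kappa j$ and $w:=m/N$, which is a multiple of $pqQ$. The last $n$ equations say that $z\in B_\zeta(w)$ for one of the finitely many $\zeta$ with $\zeta_i^N=\xi_{i+1}$ for all $i$. Fix such a $\zeta$. For given $z$, the first equation is
\[x_1^p-x_0^q\equiv\theta\bmod t^{m+1},\qquad\theta:=\xi_1t^m-f(z)^M.\]
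If $\ord\theta>m$, its solution set is a cone for positive weights, and has Euler characteristic $1$. If $\ord\theta=r\leq m$, a reparametrization of $t$ shows that the solution set depends up to isomorphism only on $r$ and $m$. Its Euler characteristic is then that of $\X_r(x_1^p-x_0^q,1)$. By Lemma~\ref{LemLefschetz}, this equals $\chi_0:=p+q-pq$ when $pq$ divides $r$.

The value $r=m$ is a multiple of $pq$. For $r<m$, the condition $\ord\theta=r$ means that $M\ord f=r$. By Lemma~\ref{LemBall}(1), this subset of $B_\zeta(w)$ has Euler characteristic $0$ unless $r=Mwd_i/a_i$, which is again a multiple of $pq$. Integrating over $z$, we find that $\zeta$ contributes
\[\chi_0+(1-\chi_0)\,\chi\big(B_\zeta(w)\cap\{f^M\equiv\xi_1t^m\bmod t^{m+1}\}\big).\]
Put $k:=m/M$. Then $k>Rw$ because $N>RM$, and $k\equiv j\bmod Q$ by~\eqref{Kappa}. If $\xi_1=0$, the last condition is $\ord f>k$, and the Euler characteristic is independent of $j$ by Lemma~\ref{LemBall}(1). If $\xi_1\neq0$, the condition is $f\equiv\eta t^k$ modulo $t^{k+1}$ for one of the $M$th roots $\eta$ of $\xi_1$. By Lemma~\ref{LemBall}(2), the Euler characteristic is then $M\sum_\lambda c_\lambda\lambda^j$. This proves the claim.

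Now let $\Lambda\in\Eig(Y_f)$ and $\lambda:=\Lambda^\kappa$; we may assume that $\lambda\neq1$. Consider the direct summand of the Verdier specialization of $Y_f$ on which the $\kappa$th power of the monodromy has the single eigenvalue $\lambda$. It is non-zero off the zero section. Since $Y_f$ is smooth away from the origin, its support lies over the origin. Being a shifted perverse sheaf, it has cohomology in a single degree at a general point $(0,\xi)$ of a component of its support. So its Euler characteristic at this point is not zero. By Lemma~\ref{LemLefschetz}, this number is the coefficient of $\lambda^j$ in the sequence $\chi(\X_{\kappa j}(F,\xi))$. Distinct geometric sequences are linearly independent, so the claim gives $\lambda\in\Eig(f)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The three properties are Proposition~\ref{PropBranch}, Theorem~\ref{ThmPoles} and Theorem~\ref{ThmEig}. Suppose that the conjecture holds for $Y_f$, and let $\alpha$ be a polar exponent of $f$. Then $e^{2\pi i\alpha'}\in\Eig(Y_f)$, and hence $e^{2\pi i\alpha}=(e^{2\pi i\alpha'})^\kappa\in\Eig(f)$.
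\end{proof}

\begin{cor}\label{CorEquiv}
The following statements are equivalent.
\begin{enumerate}
\item The monodromy conjecture holds for all ideals in any number of variables.
\item It holds for all algebraic complete intersection branches with a plane semigroup.
\item In every flat algebraic family of space branches with constant semigroup and constant tangent cone, it holds for all fibers as soon as it holds for one.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly, (1) implies (2) and (3). Each of the latter gives the conjecture for all $Y_f$; for (3), we use the family of Remark~\ref{RemFamily} and the theorem of~\cite{MMVV} that the conjecture holds for $Y$. By the Main Theorem, the conjecture then holds for all polynomials.

For an ideal $\fa=(G_1,\ldots,G_r)$, we follow~\cite{Mu} and take $f:=\sum_iy_iG_i$ with new variables $y_i$. Integrating over $y$ gives
\[Z_f(T)=\Lmb^{-r}T\,\frac{1-\Lmb^{-1}}{1-\Lmb^{-1}T}\,Z_{\fa}(T),\]
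so every polar exponent of $\fa$ is one of $f$. Over any neighborhood of the origin, the Bernstein--Sato polynomials satisfy $b_f(s)=(s+1)b_{\fa}(s)$ by~\cite[Theorem 1.1]{Mu}. The monodromy eigenvalues are the numbers $e^{2\pi is}$ for the roots $s$ of the Bernstein--Sato polynomial~\cite[Corollary 2.8]{BMS}. Hence $\Eig(f)\subset\Eig(\fa)$, and the conjecture holds for $\fa$.
\end{proof}

\begin{rem}
The proofs use only that $\R$ is a non-zero $K$-algebra receiving $\mathcal M_{\co}$, compatibly with $\Lmb$. Therefore, the Main Theorem and Corollary~\ref{CorEquiv} also hold for the Hodge zeta function.
\end{rem}

We end with the behavior of the zeta function itself. For $Y$ and for the plane branches with the same semigroup, it has $g+1$ polar exponents and lies in $\q(\Lmb,T)$, see~\cite{MVV}. Both properties can fail in between.

\begin{cor}\label{CorPoles}
\begin{enumerate}
\item For every $r$, there is a monomial curve in $\co^4$ with a plane semigroup, hence with four polar exponents, that deforms with constant semigroup and tangent cone to a branch with more than $r$ polar exponents.
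\item There is a branch in $\co^5$ with a plane semigroup whose motivic zeta function does not lie in $\q(\Lmb,T)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $f(z_1,z_2)$ define a plane branch with $r$ Puiseux pairs. Its topological zeta function has $r+1$ poles~\cite{V1}, so $f$ has at least $r+1$ polar exponents. Now apply Theorem~\ref{ThmPoles}.

For (2), let $f(z_1,z_2,z_3)$ be the equation of a smooth cubic $C\subset\mathbb P^2$. Stratifying by $\ord z$, we find for $k>3w$ that
\[A(k,w)=\Lmb^{-3\lceil k/3\rceil}+\big(\lceil k/3\rceil-w\big)(\Lmb-1)\Lmb^{-k-2}[C].\]
The class $[C]$ does not lie in $\q(\Lmb)$, as its Hodge polynomial shows. The assertion follows from~\eqref{Key} and Proposition~\ref{PropCompare}(1).
\end{proof}

\end{document}
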